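\documentclass[10pt,reqno]{amsart}
\usepackage[margin=26mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\til}{\widetilde}

\begin{document}

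\title{The algebra of multiple $\wp$-functions and the discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the conjectures of Kanno and Kina on the algebra of multiple $\wp$-functions. We prove their elliptic analogue of Bouillot's conjecture up to a constant factor in the dimension, and deduce that multiple $\wp$-functions and multiple Eisenstein series of weight $k$ span spaces of the same order of magnitude. We show that every multiple Eisenstein series of positive weight in this algebra is divisible by the discriminant, and that their derivative conjecture implies their cusp form conjecture. The formal version of the derivative conjecture is shown to be false.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the algebra of \emph{multiple $\wp$-functions} of Kanno and Kina \cite{KK}. Let $\tau\in\HH$, and order the points $m\tau+n$ of $L_\tau=\Z\tau+\Z$ lexicographically by $(m,n)$. For $k_1,\dots,k_r\ge2$, the multiple $\wp$-function and the \emph{multiple Eisenstein series} \cite{GKZ} are
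\[
\wp_{k_1,\dots,k_r}(z)=\sum_{w_1\prec\dots\prec w_r}\frac1{(z-w_1)^{k_1}\cdots(z-w_r)^{k_r}},\qquad
\til G_{k_1,\dots,k_r}(\tau)=\sum_{0\prec w_1\prec\dots\prec w_r}\frac1{w_1^{k_1}\cdots w_r^{k_r}},
\]
with Eisenstein summation over $L_\tau$. Let $\PP_k$ and $\E_k$ be their $\Q$-spans in weight $k=k_1+\dots+k_r$, with $\PP_0=\E_0=\Q$ and $\E_k=0$ for $k<0$. The harmonic product makes $\PP=\sum\PP_k$ and $\E=\sum\E_k$ into algebras. The reduction formula \cite[Theorem 4.4]{KK} says that
\[
\PP\subset\OO\coloneqq\E[\wp,\wp']=\E\oplus\bigoplus_{n\ge2}\E\wp_n .
\]
We write $\E(k,n)\subset\E_{k-n}$ for the space of coefficients of $\wp_n$ in the elements of $\PP_k$.

With one period in place of two, one obtains the multitangent functions of Bouillot \cite{Bouillot}. He conjectured that they form a module over the multiple zeta values, and Hirose \cite{Hirose} proved this. The elliptic case is more delicate, since $\PP$ is not an $\E$-module. On the basis of computations, Kanno and Kina proposed the following statements \cite[Section 5.2]{KK}, in which $\Delta=g_2^3-27g_3^2$.
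\begin{itemize}
\item[(D)] \emph{Derivative conjecture.} $\E\cdot\frac{d}{dz}\PP\subset\PP$. By \cite[Proposition 5.3]{KK} this is equivalent to $\E\wp_n\subset\PP$ for all $n\ge3$, and to $\E(k+3,3)=\E_k$ for all $k$.
\item[(C)] \emph{Cusp form conjecture.} $\PP_k\cap\E_k=\Delta\E_{k-12}$ and $\PP_k\cap\E_{k-2}\wp_2=\Delta\E_{k-14}\wp_2$. (The weights $k=0,2$ must be excluded, so we take $k\ge3$.)
\item[(F)] \emph{Formal conjecture.} For $n\ge3$, the equality $\E(k+n,n)=\E_k$ holds already for words, using the harmonic product and no other relation.
\end{itemize}
They also asked which sequence gives $\dim\PP_k$.

Let $\J\subset\OO$ be the ideal generated by $\wp'$ and $\wp''$. It cuts out the singular points of the Weierstrass cubics. We will see that (D) is equivalent to $\J\subset\PP$. Our main result establishes (D) up to a constant factor.

\begin{thm}\label{thm:size}
There is a constant $c>0$ such that, for all $k\ge7$ and $n\ge3$,
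\[
\dim\E(k+n,n)\ge c\dim\E_k,\qquad \dim(\PP_k\cap\J)\ge c\dim\OO_k,\qquad
c\dim\E_k\le\dim\PP_k\le c^{-1}\dim\E_k .
\]
\end{thm}

The second result proves one inclusion in each part of (C), and reduces the other inclusion to (D).

\begin{thm}\label{thm:cusp}
For $k\ge3$ we have
\[
\PP_k\cap\E_k\subset\Delta\E_{k-12},\qquad \PP_k\cap\E_{k-2}\wp_2\subset\Delta\E_{k-14}\wp_2 .
\]
Moreover, {\rm(D)} holds if and only if $\J\subset\PP$, and {\rm(D)} implies {\rm(C)}.
\end{thm}

We also determine $\PP$ modulo $\J$ exactly. In Section \ref{sec:sym} we construct a graded Lie algebra $\fg$ with at most one generator in each odd weight $\ge3$. Let $\mathsf g(X)$, $\mathsf E(X)=\sum e_kX^k$ and $\mathsf M(X)=(1-X^4)^{-1}(1-X^6)^{-1}$ be the Hilbert series of $U(\fg)$, of $\E$ and of the ring $\M$ of modular forms.

\begin{thm}\label{thm:dim}
The Hilbert series $\mathsf N(X)=\sum N_kX^k$ of $\PP/(\PP\cap\J)$ is determined by
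\[
\frac{\mathsf N(X)^2}{\mathsf N(X^2)}=\frac{2\,\mathsf E(X)}{\mathsf M(X)\,\mathsf g(X)}-1 .
\]
We have $\dim\PP_k\le N_k+e_{k-6}+e_{k-8}+\sum_{j\le k-3}e_j$, with equality for all $k$ if and only if {\rm(D)} holds.
\end{thm}

With conjectural values of $\mathsf E$ and $\mathsf g$, this bound reproduces the whole table of $\dim\PP_k$ in \cite{KK}; see Remark \ref{rem:table}. Finally, the route to (D) proposed in \cite{KK} is closed.

\begin{thm}\label{thm:formal}
For each $n\ge3$, the statement {\rm(F)} is false in all sufficiently large weights.
\end{thm}

We do not prove (D) itself. Remark \ref{rem:missing} explains what remains.

The proofs use a Lie algebra of derivations of $\E$ whose invariants are the modular forms. Bachmann and Burmester \cite{BB} constructed a coaction of this kind on \emph{formal} multiple Eisenstein series. We need the actual series, and obtain the derivations by rotating the order on the lattice. Moving orders were used before by Bachmann and Kanno \cite{BK}, on whose results we rely. The main new ingredient is a refactorization of rational functions with noncommuting coefficients. Refactorizations are standard in the theory of Yang--Baxter maps \cite{Veselov}, reflection maps \cite{CZ} and isomonodromic difference equations \cite{Borodin}. Here one of them provides a hidden grading on a free Lie algebra.

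The paper is arranged as follows. Section \ref{sec:gen} introduces generating series, and Section \ref{sec:sym} constructs the derivations. Theorems \ref{thm:cusp} and \ref{thm:dim} are proved in Section \ref{sec:disc}, and Theorem \ref{thm:size} in Section \ref{sec:p3}. In Section \ref{sec:formal} we prove Theorem \ref{thm:formal}. There we also confirm a further conjecture of \cite{KK}, on the shuffle antipode relations.

\section{Generating series of multiple $\wp$-functions}\label{sec:gen}

We use the following results of Bachmann and Kanno, with indices written in our order.

\begin{thm}[{\cite[Main Theorems A and B]{BK}}]\label{thm:BK}
We have $\E=\bigoplus\E_k$, and $\E\otimes\C$ embeds into the holomorphic functions on $\HH$. The rule that sends $\til G_{k_1,\dots,k_r}$ to $\til G_{k_1,\dots,k_{r-1}}$ if $k_r=2$, and to $0$ otherwise, defines a derivation of $\E$. Its kernel is spanned by $1$ and the series with $k_r\ge3$.
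\end{thm}

It follows that our theorems can be proved after extending scalars to $\C$. We do so from now on, without changing the notation.

Let $\fH=\C\langle z_2,z_3,\dots\rangle$, with the harmonic product $*$. Let $R=\C\langle y_2,y_3,\dots\rangle$ be its graded dual, the words forming dual bases, and let $\widehat R$ be the completion of $R$ by weight. The coproduct $\Delta_*g=g'\otimes g''$ dual to $*$ is characterized by the property that
\[
A(z)\coloneqq1+\sum_{n\ge2}y_nz^{-n}
\]
is group-like. (We omit the summation sign in $g'\otimes g''$.) Let $S$ be the antipode. The Lie algebra $\fl$ of primitive elements is free on the coefficients $p_2,p_3,\dots$ of $\log A(z)$, and $R=U(\fl)$.

Let $g\mapsto\bar g$ be the anti-automorphism with $\bar y_n=(-1)^ny_n$. Let $\partial$ be the derivation with $\partial A(z)=A'(z)$, so that $\partial y_2=0$ and $\partial y_{n+1}=-ny_n$. Both are compatible with $\Delta_*$, and they anticommute. Put $g(z)=e^{z\partial}g$ and
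\[
\sP(g)\coloneqq\bar g'(z)\,A(z)\,g''(z).
\]
Thus $\sP$ is a morphism of coalgebras, and its values are series of words whose coefficients lie in $\C((z))$.

The series $G(\tau)=\prod_{w\succ0}A(w)$ is group-like, with coefficients $\til G_{k_1,\dots,k_r}(\tau)$. Splitting the lattice at the origin, as in \cite[Lemmas 2.3 and 2.4]{KK}, gives the Laurent expansion
\begin{equation}\label{eq:laurent}
\sum\wp_{k_r,\dots,k_1}(z)\,y_{k_1}\cdots y_{k_r}=\prod_{w\in L_\tau}A(z+w)=\sP(G(\tau)).
\end{equation}
We write $\wp(w)=\langle w,\sP(G(\tau))\rangle\in\PP$ for $w\in\fH$. Let $\E^\vee\subset R$ be the annihilator of all linear relations among multiple Eisenstein series. It is the graded dual of $\E$. By Theorem \ref{thm:BK}, the truncations of the series $G(\tau)$, $\tau\in\HH$, span the corresponding truncation of $\E^\vee$.

Two standard facts will be used repeatedly.
\begin{itemize}
\item[(L)] A graded Lie subalgebra of $\fl$ is free. Any homogeneous subset that maps to a basis of its abelianization is a free generating set (Shirshov--Witt; see \cite[Chapter 2]{Reu}).
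\item[(M)] A morphism of connected graded coalgebras is injective if it is injective on primitive elements \cite[Proposition 3.9]{MM}.
\end{itemize}

\section{Symmetries of multiple Eisenstein series}\label{sec:sym}

\subsection{Reversing the rows}

In the products below, the index increases from left to right. Put
\[
\zeta^\pm=\prod_{n\ge1}A(\pm n),\qquad \Psi^\pm(z)=\prod_{n\in\Z}A(z\pm n),\qquad \Psi_k(z)=\sum_{n\in\Z}(z+n)^{-k}.
\]
The coefficients of $\Psi^\pm-1$ are periodic, have poles only in $\Z$, and tend to $0$ at $\pm i\infty$. This gives Bouillot's reduction \cite{Bouillot} in the form
\[
\Psi^\pm(z)=\alpha^\pm(B(z)),\qquad B(z)\coloneqq1+\sum_{k\ge2}y_k\Psi_k(z).
\]
Here $\alpha^\pm$ are continuous automorphisms of $\widehat R$, and $\alpha^\pm(y_k)-y_k$ has weight $>k$ and depth $\ge2$. Define
\[
\Lambda^\pm g=\zeta^\pm\alpha^\pm(g),\qquad\Lambda=\Lambda^-(\Lambda^+)^{-1},\qquad\varphi=\alpha^-(\alpha^+)^{-1}.
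\]
Then $\Lambda g=s\,\varphi(g)$ with $s=\zeta^-\varphi(\zeta^+)^{-1}$. This is an analogue of the single-valued element for multiple zeta values \cite{BrownSV}.

Let $G^-(\tau)$ be defined like $G(\tau)$, but with the lattice ordered by $(m,-n)$. Summing row by row, as in \cite{BT}, we get $G=\Lambda^+\prod_{m\ge1}B(m\tau)$ and $G^-=\Lambda^-\prod_{m\ge1}B(m\tau)$. Hence
\begin{equation}\label{eq:jump}
\Lambda G(\tau)=G^-(\tau).
\end{equation}

\begin{lem}\label{lem:Lambda}
The automorphism $\varphi$ commutes with $\partial$, with the bar and with $\Delta_*$, and $s$ is group-like. We have $\sP\Lambda=\varphi\sP$. The operators $\log\Lambda$ and $\log\varphi$ have components only in odd weights $\ge3$, and those of $\log\Lambda$ preserve $\E^\vee$.
\end{lem}

\begin{proof}
The identities $\partial\Psi^\pm=\frac d{dz}\Psi^\pm$ and $\overline{\Psi^\pm(z)}=\Psi^\pm(-z)$ show that $\alpha^\pm$ commute with $\partial$ and the bar. The span of the $\Psi_k$ is closed under products, so there is a coproduct $\Delta'$ for which $B(z)$ is group-like. Both $\alpha^\pm$ carry $\Delta'$ to $\Delta_*$. Therefore $\varphi$ commutes with $\Delta_*$, and $s$ is group-like.

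The equality $\Psi^-=\varphi(\Psi^+)$ reads $\sP(\zeta^-)=\varphi(\sP(\zeta^+))$. It can be rearranged as $\bar s(z)A(z)s(z)=\varphi(A(z))$, and this gives $\sP\Lambda=\varphi\sP$.

Let $\iota$ be the automorphism $y_n\mapsto(-1)^ny_n$. Conjugation by $\iota$ exchanges $\alpha^+$ with $\alpha^-$, and $\Lambda^+$ with $\Lambda^-$. It therefore inverts $\varphi$ and $\Lambda$, so their logarithms are odd. There is no component of weight one, because $R_1=0$.

Finally, $G^-(\tau)$ is the complex conjugate of $\iota\,G(-\bar\tau)$. The relations among multiple Eisenstein series are spanned by homogeneous rational ones, so $G^-(\tau)$ satisfies all of them. By \eqref{eq:jump}, $\Lambda$ preserves the completion of $\E^\vee$. As $\E^\vee$ is graded, so does each component of $\log\Lambda$.
\end{proof}

For odd $k\ge3$, let $X_k$ and $D_k$ be the components of weight $k$ of $\log\Lambda$ and $\log\varphi$. Then $D_k$ is a derivation, and $X_kg=\xi_kg+D_kg$ with $\xi_k\in\fl$. The depth one part of $\xi_k$ equals that of $s$ in weight $k$, namely $-2\zeta(k)y_k$. We add one more operator, and define a second action $\star$:
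\[
X_2g=gy_2,\qquad X_2\star g=y_2g+gy_2,\qquad X_k\star g=D_kg\quad(k\ge3\text{ odd}).
\]
All these operators are coderivations. The operator $X_2$ preserves $\E^\vee$ by Theorem \ref{thm:BK}. For every Lie polynomial $X$ in $X_2,X_3,X_5,\dots$ we have
\begin{equation}\label{eq:equiv}
\sP(Xg)=X\star\sP(g),
\end{equation}
since this holds for the generators. Moreover $Xg=\xi g+Dg$ and $X\star g=\gamma g+Dg$ for some $\xi,\gamma\in R$ and one and the same derivation $D$. Taking $g=1$ in \eqref{eq:equiv} gives
\begin{equation}\label{eq:xi}
\bar\xi(z)A(z)+A(z)\xi(z)=\gamma A(z)+DA(z).
\end{equation}
So $\xi=X1$ determines $\gamma$ and $D$.

Let $\fu$ be the Lie algebra of operators on $R$ generated by $X_2,X_3,X_5,\dots$. We have just seen that $\star$ is an action of $\fu$, and that $X\mapsto X1$ is injective. By (M), the map
\begin{equation}\label{eq:orbit}
U(\fu)\longrightarrow\E^\vee,\qquad u\longmapsto u1
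\end{equation}
is injective. Dually, $\fu$ acts on $\E$ from the right by derivations, through $\langle f\cdot u,g\rangle=\langle f,ug\rangle$.

\subsection{The invariants}

\begin{prop}\label{prop:inv}
The elements of $\E$ annihilated by $\fu$ are exactly the modular forms.
\end{prop}

\begin{proof}
The generators of $\fu$ annihilate $\til G_4$ and $\til G_6$, because $D_k$ raises the depth and $\xi_k$ has odd weight. Conversely, let $f\in\E_k$ be annihilated by $\fu$, with $k>0$. By Theorem \ref{thm:BK}, $f=\langle w,G\rangle$ for a combination $w$ of words whose last entry is at least $3$. By \eqref{eq:jump},
\begin{equation}\label{eq:nojump}
\langle w,G^-(\tau)\rangle=\langle w,G(\tau)\rangle\qquad(\tau\in\HH).
\end{equation}

Fix $\tau$. If the line $\R e^{i\theta}$ contains no nonzero lattice point, order $L_\tau$ by $\operatorname{Im}(e^{-i\theta}\,\cdot\,)$. Choose a smooth function $\chi\colon\C\to[0,1]$ that equals $1$ for $|v|\le1$ and $0$ for $|v|\ge2$. For an index with $k_r\ge3$, put
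\[
F_Q(\theta)=\sum_{0\prec w_1\prec\dots\prec w_r}\ \prod_{i=1}^r\frac{\chi(w_i/Q)}{w_i^{k_i}},
\]
using this order. It is a step function on the circle. Let $\|\cdot\|$ be the sum of the supremum norm and the total variation. A given tuple is ordered for $\theta$ in an arc, and the indicator function of an arc has norm at most $3$. We claim that
\begin{equation}\label{eq:BV}
\|F_{2Q}-F_Q\|\ll Q^{-1/4}(\log Q)^r .
\end{equation}

Change the cut-offs one at a time. The difference becomes a sum of $r$ ordered sums of products $\prod h_i(w_i)$. In each of them $|h_i(v)|\le|v|^{-k_i}$, and $h_i$ vanishes for $|v|>4Q$. One function $h_j$ also vanishes for $|v|<Q$, and has gradient $O(Q^{-3})$. Note that $\sum|h_i|\ll\log Q$. We distinguish three ranges.

(i) Suppose $|w_r|>Q^{1/4}$. These terms satisfy \eqref{eq:BV} because $k_r\ge3$. This settles the case $j=r$.

(ii) Suppose $|w_r|\le Q^{1/4}$, and $|w_i|>Q^{1/2}$ for some $i\ne j$. If the tuple is ordered for some $\theta$, then $w_i$ and $w_j$ lie within $Q^{1/4}$ of the line $\R e^{i\theta}$. So the lines through $w_i$ and $w_j$ make an angle $O(Q^{-1/4})$. This leaves $O(Q^{7/4})$ choices of $w_j$, and the sum over $w_j$ is $O(Q^{-1/4})$.

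(iii) In the remaining range, fix all variables except $w_j$. Put $a=w_{j-1}$ and $b=w_{j+1}$, where $w_0=0$. Then $|a|,|b|\le Q^{1/2}$. On the arc where the fixed points are ordered, the sum over $w_j$ equals
\[
\sum_{v\succ0}\bigl(h_j(a+v)-h_j(b+v)\bigr).
\]
This function of $\theta$ has norm $O(Q^2\cdot Q^{1/2}\cdot Q^{-3})=O(Q^{-1/2})$.

This proves \eqref{eq:BV}. Let $F$ be the limit of $F_{2^m}$, extended linearly to $w$. As a norm limit of step functions, $F$ has total variation equal to the sum of the absolute values of its jumps. Jumps occur only in directions of primitive vectors $\omega\in L_\tau$. Complete $\omega$ to a basis with $\tau'=\omega'/\omega\in\HH$. By absolute convergence, the two one-sided limits of $F$ in this direction are
\[
\omega^{-k}\langle w,G(\tau')\rangle\quad\text{and}\quad\omega^{-k}\langle w,G^-(\tau')\rangle .
\]
They agree by \eqref{eq:nojump}. So $F$ is constant, and $\omega^{-k}f(\omega'/\omega)=f(\tau)$. Since $f$ is bounded at $i\infty$, it is a modular form.
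\end{proof}

Choose a homogeneous basis $\{u_i\}$ of $U(\fu)$. By \eqref{eq:orbit} there are $b_i\in\E$, of the same weight as $u_i$, such that $b_i\cdot u_j=\delta_{ij}$ whenever $u_j$ has at least the weight of $u_i$.

\begin{lem}\label{lem:basis}
The $b_i$ form a basis of $\E$ over $\M$.
\end{lem}

\begin{proof}
Suppose $\sum m_ib_i=0$. Applying a $u_i$ of largest weight with $m_i\ne0$ gives $m_i=0$, a contradiction. Next let $f\in\E$ be nonzero, and let $d$ be largest with $f\cdot U(\fu)_d\ne0$. For $u_i$ of weight $d$, the element $f\cdot u_i$ is invariant, so it lies in $\M$. Subtracting $\sum(f\cdot u_i)b_i$ from $f$ lowers $d$, and we conclude by induction.
\end{proof}

\subsection{The ideal generated by $X_2$}

Let $\ff\subset\fl$ be the Lie algebra generated by the elements
\begin{equation}\label{eq:gens}
D_{k_1}\cdots D_{k_m}y_2\qquad(m\ge0).
\end{equation}
These elements are fixed by the bar and annihilated by $\partial$. Let $\mathcal F=U(\ff)\subset R$. The commutator of $X_k$ with right multiplication by $f$ is right multiplication by $D_kf$. Hence the ideal of $\fu$ generated by $X_2$ consists of the right multiplications by elements of $\ff$. In particular $\mathcal F\subset\E^\vee$. We define $\fg$ to be the quotient of $\fu$ by this ideal.

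By (L), we can choose free generators $v_0=y_2,v_1,v_2,\dots$ of $\ff$ among the elements \eqref{eq:gens}. Let $\mathsf V(X)=\sum V_jX^j$ count them by weight, and put $\mathsf O(X)=X^3/(1-X^2)$. Lemma \ref{lem:basis} and the Poincar\'e--Birkhoff--Witt theorem give
\begin{equation}\label{eq:hilb}
\mathsf E=\frac{\mathsf M\,\mathsf g}{1-\mathsf V},\qquad \mathsf g\le\frac1{1-\mathsf O},\qquad \mathsf V\le\frac{X^2}{1-\mathsf O},
\end{equation}
where the inequalities are coefficientwise.

\begin{lem}\label{lem:V}
We have $V_2=1$, $V_3=V_4=0$, and $V_j\ge1$ for all odd $j\ge5$.
\end{lem}

\begin{proof}
The first assertions follow from \eqref{eq:gens}. By \eqref{eq:xi}, the depth two part of $D_ky_2$ is
\[
-2\zeta(k)\sum_{j=0}^{k-2}(-1)^j\binom{k-1}{j}[y_{2+j},y_{k-j}].
\]
The word $y_2y_k$ has coefficient $-2k\zeta(k)\ne0$ here. Since $\partial\ff=0$, the depth one part of any element of $\ff$ is a multiple of $y_2$. So $[\ff,\ff]$ lies in depth $\ge3$, and $D_ky_2\notin[\ff,\ff]$.
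\end{proof}

\section{Multiple $\wp$-functions and the discriminant}\label{sec:disc}

Let $\OO_0=\M[\wp,\wp']=\C[\wp,\wp',\wp'']$, and let $\J_0\subset\OO_0$ be the ideal generated by $\wp'$ and $\wp''$. By Lemma \ref{lem:basis},
\begin{equation}\label{eq:decomp}
\OO=\bigoplus_i\OO_0b_i,\qquad\J=\bigoplus_i\J_0b_i .
\end{equation}

\begin{lem}\label{lem:J}
The $\E$-module $\J$ is free with basis $\wp_n$ $(n\ge3)$, $(\wp')^2$, $(\wp'')^2$. Moreover $\J\cap\E=\Delta\E$.
\end{lem}

\begin{proof}
The $\M$-module $\OO_0$ has the basis $1$, $\wp$, $\wp_n$ $(n\ge3)$. Modulo the submodule spanned by the $\wp_n$ with $n\ge3$, the differential equation of $\wp$ gives
\[
(\wp')^2\equiv-\tfrac15(2g_2\wp+3g_3),\qquad(\wp'')^2\equiv\tfrac27(18g_3\wp+g_2^2).
\]
The determinant of these two elements is a nonzero multiple of $\Delta$. So the listed elements span a free submodule of $\J_0$. The quotient of $\OO_0$ by it has Hilbert series
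\[
(1+X^2-X^6-X^8)\,\mathsf M(X)=(1-X^2)^{-1}.
\]
This is also the Hilbert series of $\OO_0/\J_0=\C[\wp]$, so the submodule is $\J_0$. In $\OO_0/\J_0$ we have $g_2=12\wp^2$ and $g_3=-8\wp^3$, whence $\J_0\cap\M=\Delta\M$. Now use \eqref{eq:decomp}.
\end{proof}

We let $\fu$ act on $\OO\subset\E((z))$ through the Laurent coefficients. This action annihilates $\OO_0$ and preserves $\J$. Let $\nu\colon\OO\to\C$ be the ring homomorphism given by letting $\tau\to i\infty$ and then $z\to i\infty$. It sends $f\in\E$ to $\langle f,\zeta^+\rangle$. It annihilates every multiple $\wp$-function of positive weight, and $\nu(\wp)=-\pi^2/3$. From \eqref{eq:laurent} and \eqref{eq:equiv} we obtain
\begin{equation}\label{eq:node}
\nu(\wp(w)\cdot u)=\langle w,u\star1\rangle\qquad(w\in\fH,\ u\in U(\fu)).
\end{equation}

\begin{lem}\label{lem:test}
A homogeneous element $F\in\OO$ lies in $\J$ if and only if $\nu(F\cdot u)=0$ for all $u\in U(\fu)$.
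\end{lem}

\begin{proof}
The condition is necessary, because $\nu(\J)=0$. Suppose $F\notin\J$. Modulo $\J$ we can write $F=\sum m_ib_i$, where each $m_i$ is a nonzero multiple of a power of $\wp$. If $u_i$ has the largest weight that occurs, then $\nu(F\cdot u_i)=\nu(m_i)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cusp}]
Let $w$ have weight $k\ge3$. The right-hand side of \eqref{eq:node} vanishes for $u$ homogeneous of weight other than $k$. It also vanishes for $u\in U(\fu)X_j$ with $j$ odd. Note that the weight two part of $\zeta^+$ is $\zeta(2)X_21$.

Suppose first that $\wp(w)=f\in\E_k$. Put $\ell(u)=\langle f,u1\rangle$. For $u$ of weight $k$, \eqref{eq:node} reads $\ell(u)=\langle w,u\star1\rangle$. So $\ell$ vanishes on $U(\fu)X_j$ for odd $j$. For $u$ of weight $k-2$, it reads $\zeta(2)\ell(uX_2)=0$. Since the $X_j$ generate $\fu$, we get $\ell=0$. Thus \eqref{eq:node} vanishes for all $u$, and $f\in\J\cap\E=\Delta\E$ by Lemmas \ref{lem:test} and \ref{lem:J}.

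Suppose next that $\wp(w)=f\wp_2$ with $f\in\E_{k-2}$, and put $\ell(u)=\langle f,u1\rangle$ again. Let $d$ be the derivation of $U(\fu)$ with $dX_2=1$ and $dX_j=0$ for odd $j$. It is well defined because $X_2$ spans the weight two part of $\fu$. It is locally nilpotent and $dX_2=1$, so it is surjective. From $\wp_2=\wp+2\til G_2$ we get
\[
(f\wp_2)\cdot u=(f\cdot u)\wp_2+2f\cdot du .
\]
Hence \eqref{eq:node} becomes
\begin{equation}\label{eq:node2}
2\nu(f\cdot du)=\langle w,u\star1\rangle .
\end{equation}
For odd $j$ and $uX_j$ of weight $k$, this gives $\ell((du)X_j)=0$. For $u$ of weight $k-2$, it gives $\ell((du)X_2)=0$. As $d$ is surjective and $k-2>0$, we conclude that $\ell=0$. So both sides of \eqref{eq:node2} vanish for all $u$, and again $f\in\J\cap\E=\Delta\E$.

If (D) holds, the algebra $\PP$ contains $\E\wp_n$ for all $n\ge3$. It then contains $\E(\wp')^2$ and $\E(\wp'')^2$, so $\J\subset\PP$ by Lemma \ref{lem:J}. The converse is clear, since $\wp_n\in\J$ for $n\ge3$. Finally $\Delta\in\J$, so $\J\subset\PP$ gives the two inclusions of (C) that remain.
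\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
By \eqref{eq:node} and Lemma \ref{lem:test}, $\PP/(\PP\cap\J)$ is the graded dual of $U(\fu)\star1$. We have $X_j\star1=0$ for odd $j$, and right multiplication by $f\in\ff$ acts through $\star$ as $g\mapsto\bar fg+gf$. Therefore $U(\fu)\star1$ is the image of the coalgebra morphism
\begin{equation}\label{eq:gamma}
\gamma\colon\mathcal F\longrightarrow R,\qquad\gamma(a)=\bar a'a''.
\end{equation}
Let $\ff^\pm$ be the eigenspaces of the Lie algebra involution $f\mapsto-\bar f$. The map $\gamma$ annihilates $\ff^+\mathcal F$, and $\gamma(f)=2f$ for $f\in\ff^-$. The coalgebra $\mathcal F/\ff^+\mathcal F$ is isomorphic to $\operatorname{Sym}(\ff^-)$. By (M) it embeds into $R$. Hence $\mathsf N=\prod_j(1-X^j)^{-\dim\ff_j^-}$.

The involution changes the sign of each free generator $v_i$, so its graded trace on $\mathcal F$ is $(1+\mathsf V)^{-1}$. Dividing the Hilbert series of $\mathcal F$ by this trace, we find
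\[
\frac{1+\mathsf V}{1-\mathsf V}=\prod_j\left(\frac{1+X^j}{1-X^j}\right)^{\dim\ff_j^-}=\frac{\mathsf N(X)^2}{\mathsf N(X^2)} .
\]
Together with \eqref{eq:hilb} this is the stated equation. By Lemma \ref{lem:J}, $\dim\J_k=e_{k-6}+e_{k-8}+\sum_{j\le k-3}e_j$. The last assertion now follows from Theorem \ref{thm:cusp}.
\end{proof}

\begin{rem}\label{rem:table}
Let $\mathsf S=X^{12}\mathsf M$. The dimension conjecture \cite[Conjecture 5.1]{KK} is $\mathsf E=\mathsf M/(1-X^2-\mathsf O+2\mathsf S)$. We expect, but do not prove, that $\mathsf g=1/(1-\mathsf O+\mathsf S)$, the series that appears in Brown's conjecture on totally odd multiple zeta values \cite{BrownDG}. These two series would give the following values.
\[
\begin{array}{c|ccccccccccccccc}
k&2&3&4&5&6&7&8&9&10&11&12&13&14&15&16\\\hline
\dim\J_k&0&1&1&2&4&5&10&13&22&32&49&74&109&165&243\\
N_k&1&0&1&1&1&2&2&4&5&7&10&14&21&29&43\\\hline
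\text{sum}&1&1&2&3&5&7&12&17&27&39&59&88&130&194&286
\end{array}
\]
The last row agrees with all the values of $\dim\PP_k$ listed in \cite[Section 5.2]{KK}.
\end{rem}

\section{The coefficient of $\wp_3$}\label{sec:p3}

Since $\partial\mathcal F=0$, the coefficient of $z^{-3}$ in $\sP(a)$ for $a\in\mathcal F$ is
\[
\kappa(a)\coloneqq\bar a'y_3a''.
\]
Theorem \ref{thm:size} will follow from the next result.

\begin{thm}\label{thm:free}
The map $\kappa\colon\mathcal F\to R$ is injective.
\end{thm}

The proof of Theorem \ref{thm:formal} will show that this fails for the larger Lie algebra of all $\partial$-invariant primitive elements. We therefore need a property that singles out $\ff$.

\subsection{A reflection map}

Let $t\ne0$, and consider $C(z)=A(z)A(-t-z)^{-1}$. Partial fractions and induction on the weight give a unique factorization $C(z)=Y(z)\til A(z)$ with the following properties. Both factors have constant term $1$ in $\widehat R$, have rational coefficients, and equal $1$ at $z=\infty$. The factor $Y$ has poles only at $-t$, and $\til A$ has poles only at $0$.

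Since $C(-t-z)=C(z)^{-1}$, uniqueness forces $Y(z)=\til A(-t-z)^{-1}$. Thus
\begin{equation}\label{eq:refl}
A(z)A(-t-z)^{-1}=\til A(-t-z)^{-1}\til A(z).
\end{equation}
Comparing the terms in $z^{-1}$ at infinity shows that twice the residue of $\til A$ is zero. So there is a continuous automorphism $K(t)$ of $\widehat R$ with $\til A=K(t)A$. By homogeneity $K(t)=1+\sum_{n\ge1}T_nt^{-n}$, where $T_n$ raises the weight by $n$.

Write \eqref{eq:refl} as $\til A(z)=\til A(-t-z)A(z)A(-t-z)^{-1}$, and use
\[
A(-t-z)=1+y_2t^{-2}-(y_3+2zy_2)t^{-3}+O(t^{-4}).
\]
We find that $T_1=0$, and that $T_2$ and $T_3$ are the derivations with $T_2A=[y_2,A]$ and $T_3A=-[y_3+2zy_2,A]$.

Let $\sigma$ be the derivation with $\sigma A=[y_3-2zy_2,A]$. By \eqref{eq:xi} it is a nonzero multiple of $D_3$. We have
\begin{equation}\label{eq:T23}
T_2=\ad y_2,\qquad T_3=\sigma-2\ad y_3 .
\end{equation}
Let $T\colon\widehat R\to\operatorname{End}(\widehat R)$ be the continuous algebra homomorphism with $T(y_n)=T_n$. Then $T(A(t))=K(t)$.

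\begin{prop}\label{prop:T}
We have $T(D_kx)=[D_k,T(x)]$ for all $x\in R$ and all odd $k\ge3$.
\end{prop}

\begin{proof}
Fix $t\notin\Z$, and take $z$ outside $\Z\cup(\Z-t)$. All products below converge absolutely in each weight. Put
\[
\beta_n=\prod_{j<n}K(t+j),\qquad A_n=\beta_nA,\qquad
\Pi_n=\prod_{m\in\Z}A_n(z+m)\,A_n(-t-n-z-m)^{-1}.
\]
By \eqref{eq:refl}, the $m$-th factor of $\Pi_n$ equals $A_{n+1}(-t-n-z-m)^{-1}A_{n+1}(z+m)$. Regrouping adjacent factors gives $\Pi_n=\Pi_{n+1}$.

The two kinds of factors in $\Pi_n$ are $1+O((1+|m|)^{-2})$ and $1+O((1+|m+n|)^{-2})$, uniformly in $n$. Split the product at $m=-n/2$. On each side, one kind can be dropped with an error $O(1/|n|)$. As $n\to-\infty$ we have $\beta_n\to1$. As $n\to+\infty$ we have $\beta_n\to\beta^+\coloneqq T(\Psi^+(t))$. Comparing the two limits gives the case with upper signs of
\begin{equation}\label{eq:trig}
\Psi^\pm(z)\,\Psi^\pm(-t-z)^{-1}=\bigl(\beta^\pm\Psi^\pm(-t-z)\bigr)^{-1}\,\beta^\pm\Psi^\pm(z),\qquad\beta^\pm\coloneqq T(\Psi^\pm(t)).
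\end{equation}
The same argument with step $-1$ gives the case with lower signs.

Apply $\varphi$ to the first of these identities, and recall that $\varphi\Psi^+=\Psi^-$. We see that $Y_1=\varphi\beta^+\Psi^+$ and $Y_2=\beta^-\varphi\Psi^+$ satisfy
\[
Y_1(z)Y_2(z)^{-1}=Y_1(-t-z)Y_2(-t-z)^{-1}.
\]
The two sides have disjoint sets of poles, are periodic, and tend to $1$ at $\pm i\infty$. Hence $Y_1=Y_2$.

The coefficients $\alpha^+(y_k)$ of $\Psi^+$ generate $\widehat R$ topologically, so $\varphi\beta^+=\beta^-\varphi$. This says that $T(\varphi x)=\varphi T(x)\varphi^{-1}$ for $x=\Psi^+(t)$. Varying $t$, we get the same identity for $x=\alpha^+(y_k)$, and hence for all $x$. Take logarithms and homogeneous components.
\end{proof}

\subsection{Proof of Theorem \ref{thm:free}}

Consider the derivation $h=\sigma-3\ad y_3$. From $\sigma y_2=3[y_3,y_2]$ we get $hy_2=0$.

\begin{lem}\label{lem:free}
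The elements $v_i$ $(i\ge0)$ and $hv_i$ $(i\ge1)$ generate a free Lie algebra freely.
\end{lem}

\begin{proof}
By \eqref{eq:T23} and Proposition \ref{prop:T}, $T(f)=\ad f$ for the generators \eqref{eq:gens}, and hence for all $f\in\ff$. Also $\sigma\ff\subset\ff$. For $f\in\ff$ we obtain
\[
T(hf)=\ad(\sigma f)-3[\sigma-2\ad y_3,\ad f]=\ad\bigl(-2\sigma f+6[y_3,f]\bigr)=-2\ad(hf).
\]
Let $\fk\subset\fl$ be the Lie algebra generated by $\ff$ and $h\ff$. Let $\fk_m$ be spanned by the brackets with exactly $m$ entries from $h\ff$. Then $T=(-2)^m\ad$ on $\fk_m$. Since $\ad$ is injective on $\fl$, the sum $\fk=\bigoplus_m\fk_m$ is direct, and $\fk_0=\ff$.

As $h$ is a derivation with $hv_0=0$, the listed elements generate $\fk$. By (L) it suffices to show that they are linearly independent modulo $[\fk,\fk]$, and we may treat each degree $m$ separately. Degree $0$ is clear. In degree $1$, suppose that
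\[
\sum_{i\ge1}c_i\,hv_i\in[\ff,\fk_1].
\]
For $f\in\ff$ we have $\partial(hf)=6[y_2,f]$, so $\partial\fk_1\subset[\ff,\ff]$. Applying $\partial$ gives $\sum_{i\ge1}c_i[v_0,v_i]\in[\ff,[\ff,\ff]]$. The $v_i$ are free generators of $\ff$, so all $c_i$ vanish.
\end{proof}

Extend $\ad$ to an algebra homomorphism on $\mathcal F$, so that $\ad(b)x=b'xS(b'')$. We claim that, for $b\in\mathcal F$ of positive weight,
\begin{equation}\label{eq:ann}
\ad(b)y_3=0\quad\Longrightarrow\quad b\in\mathcal Fy_2 .
\end{equation}
Write $b=\sum_ia_iv_i$ with $a_i\in\mathcal F$. We have $3[v_i,y_3]=hv_i-\sigma v_i$. So the component of $3\ad(b)y_3$ in $\fk_1$ is $\sum_{i\ge1}\ad(a_i)hv_i$. By Lemma \ref{lem:free}, $\fk_1$ is a free $\mathcal F$-module on the $hv_i$ with $i\ge1$. This proves \eqref{eq:ann}.

Now suppose that $a\ne0$ is a homogeneous element of $\ker\kappa$ of least weight. Its weight is positive. With $\gamma$ as in \eqref{eq:gamma},
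\[
0=\Delta_*\kappa(a)=\kappa(a')\otimes\gamma(a'')+\gamma(a')\otimes\kappa(a'').
\]
The bar fixes the values of $\gamma$ and changes the sign of the values of $\kappa$. So the two terms vanish separately. Since $\kappa$ is injective in smaller weights, we get
\begin{equation}\label{eq:plus}
a'\otimes\gamma(a'')=a\otimes1 .
\end{equation}
Use the identity $\bar x=\gamma(x')S(x'')$, cocommutativity and \eqref{eq:plus}. They give
\[
0=\kappa(a)=S(a')y_3a''=\ad(Sa)y_3 .
\]
By \eqref{eq:ann}, $Sa=b\,y_2^m$ with $m\ge1$ and $b\notin\mathcal Fy_2$.

Let $d$ be the derivation of $\mathcal F$ with $dy_2=1$ and $dv_i=0$ for $i\ge1$. The coefficient of $y_2$ in the second factor of \eqref{eq:plus} gives $2\,da=0$. Since $dS=-Sd$, we obtain
\[
0=d(by_2^m)=\bigl((db)y_2+mb\bigr)y_2^{m-1}.
\]
Hence $b\in\mathcal Fy_2$, a contradiction. \qed

\subsection{Proof of Theorem \ref{thm:size}}

Put $a_k=\dim\mathcal F_k$, so that
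\begin{equation}\label{eq:rec}
a_k=\sum_jV_j\,a_{k-j}\qquad(k\ge1).
\end{equation}
The space $\E(k+3,3)$ consists of the functionals on $\E^\vee_k$ that send $g$ to the coefficient of $z^{-3}$ in $\langle w,\sP(g)\rangle$. Since $\mathcal F\subset\E^\vee$, Theorem \ref{thm:free} gives $\dim\E(k+3,3)\ge a_k$. Differentiation in $z$ gives $\E(k+3,3)\subset\E(k+n,n)$ for $n\ge3$.

The space $\PP_k$ is stable under $z\mapsto-z$. The odd part of any of its elements lies in $\J$, and has the same coefficient of $\wp_3$. Therefore
\begin{equation}\label{eq:lower}
\dim\E(k+n,n)\ge a_k,\qquad\dim(\PP_k\cap\J)\ge a_{k-3}.
\end{equation}

It remains to compare $a_k$ with the other dimensions. The coefficients of $1/(1-\mathsf O)=(1-X^2)/(1-X^2-X^3)$ grow like $(1.3247\ldots)^j$. By \eqref{eq:hilb}, the coefficients of $\mathsf V$ and of $\mathsf M\mathsf g$ are $O(1.33^j)$.

By Lemma \ref{lem:V}, we can choose one free generator of $\ff$ in each of the weights $2,5,7,9,\dots$. Let $m_i$ be the number of words of weight $i$ in these generators. It is positive for $i\ne1,3$. For $\lambda=1.35$ we have
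\[
\lambda^{-2}+\lambda^{-5}+\lambda^{-7}+\dots>1,
\]
so $m_i\gg\lambda^i$ for $i\ne1,3$. Concatenation of words gives $m_ia_{k-i}\le a_k$. Thus
\begin{equation}\label{eq:decay}
a_{k-i}\ll\lambda^{-i}a_k
\end{equation}
for $i\ne1,3$, uniformly in $i$ and $k$.

Let $k\ge4$. Expanding first $a_{k-3}$ and then $a_{k-1}$ by \eqref{eq:rec}, and using $1.33<\lambda$, we see that \eqref{eq:decay} holds for $i=3$ and $i=1$ as well. Let $k\ge7$. Expanding first $a_{k-2}$ and then $a_k$, and applying \eqref{eq:decay} with $k-3$ in place of $k$, gives $a_k\ll a_{k-3}$. Finally, \eqref{eq:hilb} and \eqref{eq:decay} yield
\[
a_k\le e_k\le\dim\OO_k\le\sum_{j\le k}e_j\ll a_k .
\]
Combined with \eqref{eq:lower} and $\PP_k\subset\OO_k$, this proves the theorem. \qed

\begin{rem}\label{rem:missing}
Conjecture (D) says that the coefficient of $z^{-3}$ in $\sP$ is injective on all of $\E^\vee$. We have proved this on $\mathcal F$. By \eqref{eq:hilb}, the rest of $\E^\vee$ is accounted for by the factors $\M$ and $U(\fg)$, whose growth is exponentially smaller. Our argument does not reach $\fg$. It depends on the fact that $\ff$ acts by inner derivations, and so lies in a free Lie algebra together with $y_3$.
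\end{rem}

\section{The formal setting}\label{sec:formal}

For $w\in\fH$, let $e(w)\in\fH((z))$ be defined by $\langle e(w),g\rangle=\langle w,\sP(g)\rangle$. Since $\sP$ is a coalgebra morphism, $e(w*w')=e(w)*e(w')$. Write $C_n(w)$ for the coefficient of $z^{-n}$ in $e(w)$. Expanding $\sP$ gives, with $k=k_1+\dots+k_r$,
\[
C_n(z_{k_r}\cdots z_{k_1})=\sum_{i=1}^r\ \sum_{\substack{n_1+\dots+n_r=k\\n_i=n}}(-1)^{k_i+n_i+\dots+n_r}\prod_{j\ne i}\binom{n_j-1}{k_j-1}\,(z_{n_{i-1}}\cdots z_{n_1})*(z_{n_{i+1}}\cdots z_{n_r}).
\]
For $n\ge2$ this is the element $\mathfrak Z_n(k_1,\dots,k_r)$ of \cite[Section 5.2]{KK}. The precise form of (F) is that $C_n\colon\fH_{k+n}\to\fH_k$ is surjective for all $k\ge0$ and $n\ge3$.

\begin{proof}[Proof of Theorem \ref{thm:formal}]
By duality, we must show that the coefficient of $z^{-n}$ in $\sP$ is not injective on $R_k$ for large $k$. Let
\[
\mathfrak s=\{f\in\fl\mid\partial f=0,\ \bar f=-f\}.
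\]
This is a Lie subalgebra of $\fl$, and $\bar a=Sa$ for $a\in U(\mathfrak s)$. So on $U(\mathfrak s)$ the map in question is $a\mapsto\ad(Sa)y_n$.

Put $m=\lfloor n/2\rfloor$. The element $y_n$ lies in the span $R^{(m)}$ of products of at most $m$ primitive elements, and $R^{(m)}$ is stable under $\ad\fl$. It therefore suffices to show that $\dim U(\mathfrak s)_k>\dim R^{(m)}_{k+n}$ for large $k$.

Let $\varrho=(1+\sqrt5)/2$. The Hilbert series of $R$ is $(1-X)/(1-X-X^2)$. The involution $f\mapsto-\bar f$ of $\fl$ sends $p_j$ to $(-1)^{j+1}p_j$. Its extension to an automorphism of $R$ has graded trace $(1+X)/(1+X+X^2)$, whose zeros and poles lie on the unit circle. By Witt's formula, its two eigenspaces $\fl^\pm$ satisfy
\[
\dim\fl_j^\pm=\frac{\varrho^j}{2j}+O(\varrho^{j/2}).
\]
The space $\mathfrak s_j$ is the kernel of $\partial\colon\fl_j^+\to\fl_{j-1}^-$. Hence $\dim\mathfrak s_j\gg\varrho^j/j$ for large $j$.

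For fixed $q\ge1$ and $j_0\ge1$ we have
\[
\sum_{\substack{j_1+\dots+j_q=k\\j_1,\dots,j_q\ge j_0}}\frac1{j_1\cdots j_q}\asymp\frac{(\log k)^{q-1}}k\qquad(k\to\infty).
\]
Count Poincar\'e--Birkhoff--Witt monomials with $m+1$ factors in $U(\mathfrak s)$, and with at most $m$ factors in $R$. We obtain
\[
\dim U(\mathfrak s)_k\gg\frac{\varrho^k(\log k)^m}k,\qquad\dim R^{(m)}_{k+n}\ll\frac{\varrho^k(\log k)^{m-1}}k .
\]
The first dimension exceeds the second for large $k$.
\end{proof}

The elements $C_1(w)$ are the shuffle antipode relations of \cite[Corollary 4.3]{KK}. Further relations arise from the positive Laurent coefficients of the reduction formula \cite[Corollary 4.5]{KK}. Kanno and Kina conjectured that these follow from the antipode relations and the harmonic product \cite[Section 5.1]{KK}. This is true.

\begin{prop}
Let $\mathfrak r\subset(\fH,*)$ be the ideal generated by all $C_1(w)$. Then for every $w\in\fH$, the series
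\[
e(w)-\sum_{n\ge2}C_n(w)*e(z_n)
\]
is independent of $z$ modulo $\mathfrak r$.
\end{prop}

\begin{proof}
Work over $\fH/\mathfrak r$. There every $e(w)$ has residue zero, and $e(z_n)=z^{-n}+O(1)$. So the displayed series $\Phi$ is a power series $\sum_{j\ge0}\Phi_jz^j$. Since $e$ is multiplicative, $\Phi*e(z_{j+1})$ is a linear combination of series $e(w')$ for every $j\ge1$. Its residue therefore vanishes. This residue is $\Phi_j$.
\end{proof}

\end{document}
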